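# On the content of a top local cohomology module

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $I=(x_1,\dots,x_d)$ be an ideal of a noetherian ring $R$. Hochster and Huneke attached to $H^d_I(R)$ a number between 0 and 1, its content. They proved that it is 0 or 1 in prime characteristic and left open whether this holds in general. We prove it for all regular rings which contain a field or are unramified, and we decide which value occurs: the content is 1 if $I$ has a minimal prime of height $d$, and 0 otherwise. The proof yields a vanishing criterion over arbitrary noetherian rings.

---

A top local cohomology module $H^d_I(R)$, where $I=(x_1,\dots,x_d)$, is the direct limit of the modules $R/I_t$ with $I_t=(x_1^t,\dots,x_d^t)$. These rarely have finite length, so another measure of size is needed. Hochster and Huneke [3] proposed the following one.

Let $M$ be a finitely generated module killed by a power of $I$. Its *quasilength* $L(M)=L_I(M)$ is the least length of a filtration of $M$ whose factors are cyclic and killed by $I$. The *content* of $H^d_I(R)$ with respect to $x_1,\dots,x_d$ is
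$$\mathfrak h(R)=\lim_{s\to\infty}\ \inf\Big\{\frac{L\big(R/(x_1^{t_1},\dots,x_d^{t_d})\big)}{t_1\cdots t_d}\ \Big|\ t_1,\dots,t_d\ge s\Big\}.$$
Filtering by monomials shows $0\le \mathfrak h(R)\le1$. If the content is 1, then $x_1,\dots,x_d$ is called a *Q-sequence*. Systems of parameters of equicharacteristic local rings are examples ([3], Theorem 4.7).

In prime characteristic, the Frobenius map turns one unexpectedly short filtration into very short ones for large $t$. This is how it is shown in [3] that the content is then 0 or 1. Without Frobenius, the following was left open:

**Question (∗):** Is the content always 0 or 1?

The closest earlier result we know of is due to Hochster and Zhang ([4], Section 4). Answering a question from [3], they showed that $xu,\ yv,\ xv+yu$ has content 0 in $A[x,y,u,v]$ for every noetherian ring $A$, although $H^3_I$ does not vanish. Their proof depends on the shape of this example: it combines a Mayer–Vietoris isomorphism with the endomorphisms that raise the variables to a power. They also point out that the content is unknown for the hypersurface studied by Roberts [6].

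Call a regular ring $R$ *unramified* if each localization $R_{\mathfrak p}$ either contains a field or has residue characteristic $p\notin\mathfrak p^2R_{\mathfrak p}$. Regular rings containing a field and smooth $\mathbb Z$-algebras are of this kind. We settle (∗) for all of them:

**Theorem 5:** *Let $R$ be an unramified regular ring and $I=(x_1,\dots,x_d)$.*

*a) If $I$ has a minimal prime of height $d$, then $\mathfrak h(R)=1$.*

*b) Otherwise $L(R/I_t)/t^d\to0$, and so $\mathfrak h(R)=0$.*

Part a) is easy, and part b) is the new statement. It says something even in prime characteristic, where it determines which of the two values occurs. It also gives (∗) for quotient singularities (Corollary 2) and determines the content of generic determinantal ideals (Theorem 6). A second version of the content is defined in [3]. It is at most $\mathfrak h(R)$, and equals 1 if $\mathfrak h(R)$ does ([3], Theorem 3.8), so our results apply to it as well.

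We do not settle (∗) for arbitrary rings. In particular Roberts' example remains open, as does one case for ramified regular rings (Remark 1).

One step resembles an argument of Hellus ([2], Theorem 3). He enlarges the ideal $I$ one element at a time, choosing each element outside suitable primes so that $H^j_I(R)$ does not change. We also enlarge $I$ one element at a time, and show that each step changes the content by an arbitrarily small amount (Theorem 2). This leaves a problem at the closed point of a local ring. There we use Serre's reduction to the diagonal ([7], Chapter V). It bounds the quasilength only for large direct sums of copies of a module, but Theorem 1 shows that this suffices.

Rings are commutative, and noetherian unless stated otherwise. We assume $d\ge2$ until Theorem 5. Two rules follow at once from the definition:

- If $M'\to M\to M''\to0$ is exact, then $L(M'')\le L(M)\le L(M')+L(M'')$.
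- If $R'$ is any $R$-algebra, then $L_{IR'}(R'\otimes_R M)\le L_I(M)$. Hence $\mathfrak h(R')\le\mathfrak h(R)$.

The sequence $L(M^n)$ is subadditive in $n$, so we may define the *stable quasilength*
$$\lambda(M)=\lambda_I(M)=\lim_{n\to\infty}\frac{L(M^n)}n=\inf_{n\geq 1}\frac{L(M^n)}n .$$
It obeys the first rule too, and $\lambda\le L$.

We begin by showing that the content does not distinguish between $L$ and $\lambda$.

**Theorem 1:** *One has*
$$\mathfrak h(R)=\inf_{t\geq 1}\frac{\lambda(R/I_t)}{t^d}=\lim_{T\to\infty}\frac{L(R/I_T)}{T^d}=\lim_{T\to\infty}\frac{\lambda(R/I_T)}{T^d}.$$

Proof:

Let $c$ denote the infimum. Fix $t$ and $n$. Given $T$, set $m=\lceil T/t\rceil$ and $y_i=x_i^t$. Consider the $m^d$ monomials $y^\alpha$ with $0\le\alpha_i<m$, and let $n_j$ be the number of those with $|\alpha|=j$. At most $dm$ of the $n_j$ are nonzero.

Let $F_j\subseteq R/I_{mt}$ be generated by these monomials with $|\alpha|\ge j$. Then $I_tF_j\subseteq F_{j+1}$, so $F_j/F_{j+1}$ is a quotient of $(R/I_t)^{n_j}$. Since $R/I_T$ is a quotient of $R/I_{mt}$, we get
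$$L(R/I_T)\le\sum_j\Big\lceil\frac{n_j}n\Big\rceil L\big((R/I_t)^n\big)\le\Big(\frac{m^d}n+dm\Big)L\big((R/I_t)^n\big).$$
Because $d\ge2$, it follows that
$$\limsup_{T}\frac{L(R/I_T)}{T^d}\le\frac{L((R/I_t)^n)}{n\,t^d}.$$
So this upper limit is at most $c$. On the other hand $c\le\lambda(R/I_T)/T^d\le L(R/I_T)/T^d$ for every $T$. Thus both limits exist and equal $c$, and $\mathfrak h(R)\le c$.

Conversely, let $t_1,\dots,t_d$ be given and put $T=t_1\cdots t_d$. The monomials in $x_1^{t_1},\dots,x_d^{t_d}$ give a filtration of $R/I_T$ with $T^d/(t_1\cdots t_d)$ factors, each a quotient of $R/(x_1^{t_1},\dots,x_d^{t_d})$. Hence $c\le L(R/(x_1^{t_1},\dots,x_d^{t_d}))/(t_1\cdots t_d)$, and $c\le\mathfrak h(R)$. ∎

The next lemma produces the elements by which $I$ will be enlarged. It is essential that the exponent of $f$ grows only linearly in $T$.

**Lemma 1:** *Let $\mathfrak p$ be a prime with $\mathfrak h(R_{\mathfrak p})<\varepsilon$. Then there is an $f\notin\mathfrak p$ such that, for all large $T$, some ideal $\mathfrak b\supseteq I_T+(f^T)$ satisfies $L(\mathfrak b/I_T)\le\varepsilon T^d$.*

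Proof:

By Theorem 1 there is a $t$ such that $R_{\mathfrak p}/I_tR_{\mathfrak p}$ has quasilength $h<\varepsilon t^d$. Let $g_1,\dots,g_h\in R_{\mathfrak p}$ represent generators of the successive factors of a shortest filtration. Multiplying $g_1,g_2,\dots$ in turn by elements outside $\mathfrak p$, we may assume that $g_j\in R$ and that
$$Ig_j\subseteq I_t+(g_1,\dots,g_{j-1})$$
holds in $R$. The ideal $\mathfrak c=I_t+(g_1,\dots,g_h)$ then satisfies $L(\mathfrak c/I_t)\le h$ and contains an element $w\notin\mathfrak p$.

Keep the notation $m,\ y^\alpha,\ n_j$ of the previous proof, and let $D=d(m-1)$ be the largest value of $|\alpha|$. Define
$$\mathfrak b_j=I_{mt}+\sum_{|\alpha|\ge j}w^{D-|\alpha|}\,y^\alpha\,\mathfrak c\qquad(0\le j\le D+1).$$
We claim that $w^{D-j}y^\alpha I_t\subseteq\mathfrak b_{j+1}$ whenever $|\alpha|=j$. Indeed, $y_iy^\alpha$ either lies in $I_{mt}$ or is one of our monomials $y^\beta$ with $|\beta|=j+1$. In the second case
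$$w^{D-j}y^\beta=w^{D-|\beta|}\,y^\beta\, w\in\mathfrak b_{j+1},$$
because $w\in\mathfrak c$.

By the claim, $\mathfrak b_j/\mathfrak b_{j+1}$ is a quotient of $(\mathfrak c/I_t)^{n_j}$. As $\mathfrak b_{D+1}=I_{mt}$, we obtain $L(\mathfrak b_0/I_{mt})\le hm^d$, which is at most $\varepsilon T^d$ for large $T$. Moreover $w^{D+1}\in\mathfrak b_0$ and $D+1\le dT$. So $f=w^d$ and $\mathfrak b=\mathfrak b_0+I_T$ have the required properties. ∎

Repeated use of Lemma 1 gives our counterpart of Hellus' enlargement theorem.

**Theorem 2:** *For every $\varepsilon>0$ there are an ideal $J\supseteq I$ and an integer $K$ such that*

*i) $\mathfrak h(R_{\mathfrak p})>0$ for every prime $\mathfrak p\supseteq J$;*

*ii) $\lambda(R/I_T)\le\varepsilon T^d+\lambda(R/J^{KT})$ for all large $T$.*

Proof:

Start with $J_0=I$. Suppose $J_{k-1}$ has been constructed and lies in a prime $\mathfrak p$ with $\mathfrak h(R_{\mathfrak p})=0$. Apply Lemma 1 to $\mathfrak p$ and $\varepsilon/2^k$. This gives an element $f_k\notin\mathfrak p$, and we put $J_k=J_{k-1}+(f_k)$. The chain is strictly increasing, so the construction stops with an ideal $J=I+(f_1,\dots,f_r)$ satisfying i).

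For large $T$, let $\mathfrak b$ be the sum of $I_T$ and the $r$ ideals provided by Lemma 1. Then
$$L(\mathfrak b/I_T)\le\sum_{k=1}^r\frac{\varepsilon}{2^k}\,T^d\le\varepsilon T^d .$$
Furthermore $\mathfrak b\supseteq(x_1^T,\dots,x_d^T,f_1^T,\dots,f_r^T)\supseteq J^{(d+r)T}$. The exact sequence $0\to\mathfrak b/I_T\to R/I_T\to R/\mathfrak b\to0$ now gives ii) with $K=d+r$. ∎

As a first consequence, having content zero is a local property.

**Corollary 1:** *One has $\mathfrak h(R)=0$ if and only if $\mathfrak h(R_{\mathfrak p})=0$ for every prime $\mathfrak p$.*

Proof:

We always have $\mathfrak h(R_{\mathfrak p})\le\mathfrak h(R)$. If all the local contents vanish, then $J=R$ in Theorem 2. Hence $\mathfrak h(R)\le\varepsilon$ for every $\varepsilon>0$, by Theorem 1. ∎

It remains to estimate the last term of Theorem 2 when $J$ is a power of the maximal ideal of a local ring.

For a local ring $R$, let $n(R)$ be the least dimension of a ring $S$ which maps onto $\hat R$ and is a formal power series ring over a field or over a complete discrete valuation ring. Such rings $S$ exist by Cohen's structure theorems ([5], §29). These theorems also give $n(R)\le\dim R+1$ if $R$ is regular, and $n(R)=\dim R$ if $R$ is regular and unramified.

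**Theorem 3:** *Let $(R,\mathfrak m)$ be local and $I\subseteq\mathfrak m$. Put $n=n(R)$ and $e=\dim R/I$. Then there is a constant $C$ such that*
$$\lambda(R/\mathfrak m^s)\le C\,s^{\,n-e}\qquad\text{for all }s\ge1 .$$

Proof:

Let $(S,\mathfrak n)$ be a ring of dimension $n$ as above, mapping onto $\hat R$. Choose a prime $\mathfrak q$ of $S$ which contains the preimage of $I\hat R$ and for which $B=S/\mathfrak q$ has dimension $e$. A filtration of $(S/\mathfrak n^s)^m$ with cyclic factors killed by $\mathfrak q$ maps onto a filtration of $(R/\mathfrak m^s)^m$ with cyclic factors killed by $I$. So it suffices to bound $\lambda_{\mathfrak q}(S/\mathfrak n^s)$.

Write $S=V[[Y_1,\dots,Y_\nu]]$, where $V$ is a field or a discrete valuation ring. Let $\bar B$ be a quotient ring of $B$ killed by $\mathfrak n^{as}$, where $a\geq 1$. Consider the ring
$$P=(S/\mathfrak n^s)\otimes_V\bar B$$
as an $S$-module through the first factor. Let $\Delta\subseteq P$ be the ideal generated by the $\nu$ elements $Y_i\otimes1-1\otimes Y_i$. Then $\Delta^{(a+1)s}=0$.

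Both factors of $P$ are quotients of $V[Y_1,\dots,Y_\nu]$, so $P/\Delta=\bar B/\mathfrak n^s\bar B$. This is a cyclic $S$-module killed by $\mathfrak q$. Each $\Delta^j/\Delta^{j+1}$ is generated over $P/\Delta$ by the monomials of degree $j$ in the generators of $\Delta$. Therefore $L_{\mathfrak q}(P)\le((a+1)s)^\nu$.

If $P$ maps onto $(S/\mathfrak n^s)^m$, we conclude that
$$\lambda_{\mathfrak q}(S/\mathfrak n^s)\le\frac{((a+1)s)^\nu}{m}.\tag{+}$$
We now choose $\bar B$ so that $m$ is large. Below, $\gamma$ denotes a positive constant independent of $s$.

*Case 1: $V$ is a field.* Here $\nu=n$. Take $\bar B=B/\mathfrak n^sB$ and $a=1$. Then $P\cong(S/\mathfrak n^s)^m$ with $m=\dim_V\bar B\ge\gamma s^e$, and (+) gives the assertion.

*Case 2: $V$ has a uniformizer $\pi\in\mathfrak q$.* The powers of $\pi$ filter $S/\mathfrak n^s$ with $s$ factors, each a quotient of $S/(\pi S+\mathfrak n^s)$. Case 1 applies to $S/\pi S$, which has dimension $n-1$. This gives a bound $s\cdot Cs^{\,n-1-e}$.

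*Case 3: $V$ has a uniformizer $\pi\notin\mathfrak q$.* Here $\nu=n-1$, the element $\pi$ is a nonzerodivisor on $B$, and $\dim B/\pi B=e-1$. By the Artin–Rees lemma there is a $\kappa$ such that, for all $j\ge0$ and $b\in B$,
$$\pi b\in\mathfrak n^{j+\kappa}B\ \Longrightarrow\ b\in\mathfrak n^jB .$$
Take $a=\kappa+1$ and $\bar B=B/(\pi^sB+\mathfrak n^{as}B)$.

Suppose $\pi^{s-1}b$ vanishes in $\bar B$. Then $\pi^{s-1}(b-\pi b')\in\mathfrak n^{as}B$ for some $b'\in B$. Cancelling $\pi$ repeatedly gives
$$b-\pi b'\in\mathfrak n^{as-\kappa(s-1)}B\subseteq\mathfrak n^sB .$$
Hence $\pi^{s-1}\bar B$ maps onto $B/(\pi B+\mathfrak n^sB)$, and its length $m$ is at least $\gamma s^{e-1}$.

Now $\bar B$ is a $V$-module of finite length killed by $\pi^s$. So it has exactly $m$ cyclic summands isomorphic to $V/\pi^sV$, and $P$ maps onto $(S/\mathfrak n^s)^m$. By (+) we get a bound $Cs^{(n-1)-(e-1)}$. ∎

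Theorems 2 and 3 together give a vanishing criterion for arbitrary noetherian rings.

**Theorem 4:** *Suppose that*
$$n(R_{\mathfrak p})-\dim(R_{\mathfrak p}/IR_{\mathfrak p})<d$$
*for every prime $\mathfrak p\supseteq I$. Then $\mathfrak h(R)=0$.*

Proof:

By Corollary 1 it suffices to show $\mathfrak h(R_{\mathfrak p})=0$ for every prime $\mathfrak p$. This is clear if $I\not\subseteq\mathfrak p$. Using induction on the height of $\mathfrak p$, we may assume that $(R,\mathfrak m)$ is local, that $I\subseteq\mathfrak m$, and that the content vanishes at every nonmaximal prime.

Let $\varepsilon>0$. The ideal $J$ of Theorem 2 lies in no nonmaximal prime, so it contains a power of $\mathfrak m$. Thus there is an integer $K'$ such that, for large $T$,
$$\lambda(R/I_T)\le\varepsilon T^d+\lambda(R/\mathfrak m^{K'T})\le\varepsilon T^d+C(K'T)^{d-1}.$$
The second inequality is Theorem 3. Theorem 1 now gives $\mathfrak h(R)\le\varepsilon$. ∎

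We can now prove the result announced at the beginning. From here on $d\ge1$ is arbitrary.

**Theorem 5:** *Let $R$ be an unramified regular ring and $I=(x_1,\dots,x_d)$.*

*a) If $I$ has a minimal prime of height $d$, then $\mathfrak h(R)=1$.*

*b) Otherwise $L(R/I_t)/t^d\to0$, and so $\mathfrak h(R)=0$.*

Proof:

a) Localizing cannot increase the content. So we may assume that $R$ is regular local and that $x_1,\dots,x_d$ is a system of parameters, hence a regular sequence. Then $R/(x_1^{t_1},\dots,x_d^{t_d})$ has length $t_1\cdots t_d\cdot\ell(R/I)$. A cyclic module killed by $I$ has length at most $\ell(R/I)$, so every admissible filtration has at least $t_1\cdots t_d$ factors.

b) By Krull's height theorem, all minimal primes of $I$ now have height less than $d$.

If $d=1$, write $R$ as a finite product of domains. In each factor $x_1$ is zero or a unit. So $I_t=I$ and $L(R/I_t)\le1$.

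If $d\ge2$, then for every prime $\mathfrak p\supseteq I$ we have
$$n(R_{\mathfrak p})-\dim(R_{\mathfrak p}/IR_{\mathfrak p})=\dim R_{\mathfrak p}-\dim(R_{\mathfrak p}/IR_{\mathfrak p})=\operatorname{height}(IR_{\mathfrak p})<d .$$
Theorems 4 and 1 finish the proof. ∎

In particular, over these rings the content depends only on $d$ and $\sqrt I$. The answer to (∗) also descends along finite extensions, which covers quotient singularities.

**Corollary 2:** *Let $R\subseteq S$ be a module-finite extension, where $S$ is an unramified regular ring. Then $\mathfrak h(R)=1$ if $IS$ has a minimal prime of height $d$, and $\mathfrak h(R)=0$ otherwise.*

Proof:

In the first case $1=\mathfrak h(S)\le\mathfrak h(R)$.

In the second case, consider the class of finitely generated $R$-modules $M$ with $L_I(M/I_tM)=o(t^d)$. It is closed under quotients and extensions. If $S$ has $\mu$ generators as an $R$-module, then $L_I(S/I_tS)\le\mu\,L_{IS}(S/I_tS)$. So the class contains $S$, by Theorem 5.

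Gruson's theorem ([8], Theorem 4.1) states that, given a finitely generated faithful module, every finitely generated module has a finite filtration whose factors are quotients of finite direct sums of copies of it. Applying this to the faithful module $S$, we see that the class contains $R$. ∎

**Remark 1:**

i) The description in Theorem 5 does not extend to singular rings. In $R=k[x,y,z,w]/(xy-zw)$, the ideal $(x,z)$ is a prime of height one. Nevertheless $x,z$ has content 1, because $R$ maps onto $k[x,z]$. Hochster and Zhang [4] even give Q-sequences which do not attain height $d$ in any noetherian algebra.

ii) Let $R$ be a ramified regular ring, or a hypersurface in an unramified one. Then $n(R_{\mathfrak p})\le\dim R_{\mathfrak p}+1$. Theorem 4 therefore gives $\mathfrak h(R)=0$ if all minimal primes of $I$ have height at most $d-2$. The proof of Theorem 5 a) gives $\mathfrak h(R)=1$ if one of them has height $d$.

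Our method does not decide the remaining case, where the largest height is $d-1$. Roberts' hypersurface $x_1^2x_2^2x_3^2=z_1x_1^3+z_2x_2^3+z_3x_3^3$ falls under this case.

We close with determinantal ideals. In characteristic zero their top local cohomology does not vanish, and yet it has content zero.

**Theorem 6:**

*a) Let $X$ be an $m\times n$ matrix of indeterminates over a field $k$. Let $2\le r\le m\le n$ with $r<n$, and put $d=mn-r^2+1$. Suppose $x_1,\dots,x_d\in k[X]$ generate the ideal of $r\times r$ minors up to radical. Then their content is 0.*

*b) Let $R$ be any commutative ring, not necessarily noetherian. Then the three maximal minors of any $2\times3$ matrix over $R$ have content 0.*

By a theorem of Bruns and Schwänzl [1], elements as in a) exist, and $H^d_I(k[X])\ne0$ if $k$ has characteristic zero.

Proof:

a) The ideal of minors is prime of height $(m-r+1)(n-r+1)$, and
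$$d-(m-r+1)(n-r+1)=(r-1)(m+n-2r)>0 .$$
So Theorem 5 b) applies.

b) The content cannot increase under a ring homomorphism, so it suffices to treat the generic matrix over $\mathbb Z[X]$. This ring is regular and unramified, and the three minors generate a prime ideal of height two. Again Theorem 5 b) applies. ∎

The same argument recovers the theorem of Hochster and Zhang: in $\mathbb Z[x,y,u,v]$, the minimal primes of $(xu,\,yv,\,xv+yu)$ are $(x,y)$ and $(u,v)$, both of height two.

## References

1. Bruns, W. and Schwänzl, R. The number of equations defining a determinantal variety, *Bull. London Math. Soc.* **22** (1990), 439–445.
2. Hellus, M. On the set of associated primes of a local cohomology module, *J. Algebra* **237** (2001), 406–419; arXiv:math/0607075.
3. Hochster, M. and Huneke, C. Quasilength, latent regular sequences, and content of local cohomology, *J. Algebra* **322** (2009), 3170–3193.
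4. Hochster, M. and Zhang, W. Content of local cohomology, parameter ideals, and robust algebras, *Trans. Amer. Math. Soc.* **370** (2018), 7789–7814; arXiv:1609.07017.
5. Matsumura, H. *Commutative Ring Theory*, Cambridge University Press (1986).
6. Roberts, P. A computation of local cohomology, *Contemp. Math.* **159** (1994), 351–356.
7. Serre, J.-P. *Local Algebra*, Springer (2000).
8. Vasconcelos, W. V. *Divisor Theory in Module Categories*, North-Holland (1974).
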